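\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\ll{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\bigskip\noindent(#1) {\em #2}\bigskip}

\title{A sharp form of the Kalai--Meshulam conjecture\\ on chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $f_H$ be the number of even stable sets minus the number of odd ones. Kalai and Meshulam conjectured, and Scott and Seymour proved, that a graph with large chromatic number $\chi$ has an induced subgraph $H$ with $|f_H|$ large. We show that $|f_H|$ can be made exponentially large: if the clique number is at most $\kappa$, then we can take $\log|f_H|=\Omega((\chi/\log\chi)^{1/(\kappa-1)})$. For $\kappa=2,3$ the exponent is best possible, even if $|f_H|$ is replaced by the total Betti number of the independence complex. For larger $\kappa$, a better exponent would improve the Erd\H{o}s--Szekeres bound on Ramsey numbers by a power. The main step is that a triangle-free graph with no $t$ pairwise anticomplete induced cycles of length divisible by three has chromatic number $O(t\log t)$.
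\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout, and logarithms are to base two. For a graph $G$, let $f_G=\sum(-1)^{|A|}$, where $A$ ranges over the stable sets of $G$. Up to sign, this is the reduced Euler characteristic of the {\em independence complex}, whose faces are the stable sets. Thus $|f_G|\le b(G)$, where $b(G)$ is the sum of the reduced Betti numbers of that complex. A {\em ternary cycle} is an induced cycle whose length is divisible by three (triangles are included), and a graph is {\em ternary} if it has no ternary cycle.

Kalai and Meshulam~\cite{kalai} proposed that large chromatic number should always be visible in the topology of independence complexes. The following were two of their conjectures. The first was proved by Chudnovsky, Scott, Seymour and Spirkl~\cite{csss}, and the second by Scott and Seymour~\cite{residue}.

\begin{thm}\label{km1}
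A graph $G$ is ternary if and only if $|f_H|\le 1$ for every induced subgraph $H$.
\end{thm}
\begin{thm}\label{km2}
For every $k$ there exists $c$ such that, if $|f_H|\le k$ for every induced subgraph $H$ of $G$, then $\chi(G)\le c$.
\end{thm}

This leaves open how much topology a given chromatic number forces. No rate is given in~\cite{residue}, and we know of none in the literature. Our main theorem is that the rate is exponential.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\kappa\ge 2$, and let $G$ have clique number at most $\kappa$ and chromatic number $\chi\ge 2$. Then $G$ has an induced subgraph $H$ with
$$\log b(H)\ \ge\ \log|f_H|\ \ge\ c\left(\frac{\chi}{\log\chi}\right)^{1/(\kappa-1)}-1.$$
\end{thm}

For $\kappa=2,3$, this is best possible up to a power of $\log\chi$. For every $\kappa$, the exponent cannot be increased unless the Erd\H{o}s--Szekeres bound for off-diagonal Ramsey numbers can be improved by a power (see section~\ref{sec:connections}). With no hypothesis on cliques we obtain a quasi-polynomial form of \ref{km2}:

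\begin{thm}\label{quasi}
There is an absolute constant $c$ such that, if $k\ge 1$ and $|f_H|\le k$ for every induced subgraph $H$ of $G$, then $\chi(G)\le 2^{c(\log 2k)^2}$.
\end{thm}

Two vertex sets or subgraphs are {\em anticomplete} if they are disjoint and no edge joins them. Let $\nu(G)$ be the maximum number of pairwise anticomplete ternary cycles in $G$. Both theorems follow from:

\begin{thm}\label{trianglefree}
There is an absolute constant $c_0\ge 1$ such that every triangle-free graph $G$ with $\nu(G)<t$ satisfies $\chi(G)\le c_0t\log(2t)$.
\end{thm}

Here is the closest earlier work.
\begin{itemize}
\item Bonamy, Charbit and Thomass\'e~\cite{bct} proved that ternary graphs have bounded chromatic number. This is the case $t=1$ of \ref{trianglefree}.
\item Scott and Seymour~\cite{residue} deduced \ref{km2} by bounding $\chi(G)$ in terms of $\nu(G)$ and the clique number. Their theorem allows arbitrary residues and moduli, which ours does not. They find the cycles one at a time, each time passing to a subgraph of much smaller chromatic number.
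\item When the lengths are unrestricted, there are good bounds for graphs without $t$ anticomplete cycles or holes. See Ahn, Gollin, Huynh and Kwon~\cite{ahn}, and Chudnovsky, Scott, Seymour and Spirkl~\cite{disjoint}, who also treat some restrictions on the lengths.
\item Zhang and Wu~\cite{zhangwu} strengthened \ref{km1} to Betti numbers, and Kim~\cite{kim} to homotopy type. Engstr\"om~\cite{engstrom} bounded $b(G)$ from above in terms of the number of disjoint cycles.
\end{itemize}

\noindent{\bf Proof of \ref{main} and \ref{quasi}, assuming \ref{trianglefree}.\ \ }
Let $T(t)=c_0t\log(2t)$. Let $G$ have clique number at most $\kappa$, where $\kappa\ge 2$, and let $\nu(G)<t$.

\claim{1}{$\chi(G)\le (3t)^{\kappa-2}T(t)$.}

We use induction on $\kappa$, and may assume that $\kappa\ge 3$. Choose a maximal family of pairwise anticomplete triangles. They have at most $3(t-1)$ vertices altogether. The neighbours of any one of these vertices induce a subgraph with clique number at most $\kappa-1$, and deleting all these neighbour sets leaves a triangle-free graph. Hence $\chi(G)\le 3(t-1)(3t)^{\kappa-3}T(t)+T(t)$. This proves (1).

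\claim{2}{$\chi(G)\le \kappa^{3t-3}T(t)$.}

We follow an argument of Wagon~\cite{wagon}, using induction on $t$. We may assume that $G$ has a triangle, and so $t\ge 2$. Let $Q$ be a maximum clique. Every vertex is either anticomplete to some three vertices of $Q$, or adjacent to all of $Q\setminus P$ for some $P\subseteq Q$ with $|P|=2$. Each triple gives a subgraph with $\nu<t-1$, and each pair $P$ gives a triangle-free subgraph. Hence $\chi(G)\le \binom{\kappa}{3}\kappa^{3t-6}T(t)+\binom{\kappa}{2}T(t)$. This proves (2).

\bigskip
Now take $t=\nu(G)+1$. The function $f$ is multiplicative over disjoint unions, and equals $\pm 2$ on ternary cycles. So some induced subgraph $H$ has $|f_H|=2^{t-1}$.

For \ref{main}, we may assume that $t<\chi$, and so $\log(2t)\le 2\log\chi$. By (1), $(3t)^{\kappa-1}\ge \chi/(2c_0\log\chi)$, and \ref{main} holds with $c=1/(6c_0)$. For \ref{quasi}, we have $t-1\le\log k$, and we may take $\kappa=k+1$ since $f_{K_m}=1-m$. Then (2) gives $\chi(G)\le (k+1)^{3\log k}T(\log 2k)$, and \ref{quasi} follows.~\bbox

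The proof of \ref{trianglefree} has two parts. If $X\subseteq V(G)$, its {\em $G$-diameter} is the largest distance in $G$ between two of its vertices. Let us say $X$ is {\em $\rho$-local} in $G$ if every component of $G[X]$ has $G$-diameter at most $\rho$. In section~\ref{sec:simple} we prove:

\begin{thm}\label{local}
There are absolute constants $K\ge 3$ and $\rho$ such that, for every graph $G$, $V(G)$ is the union of at most $K(\nu(G)+1)$ sets that are $\rho$-local in $G$.
\end{thm}

It matters that $\rho$ does not depend on $\nu(G)$. The idea is to choose a ternary cycle that can be covered by as few balls of radius two as possible, and to show that its neighbourhood is the union of a bounded number of $\rho$-local sets.

This reduces the problem to subgraphs of small radius, and we handle those in section~\ref{sec:balls}. There we work with the ratio of $\chi$ to $\nu+1$ rather than with $\chi$. Then each passage to a subgraph of small radius costs only a constant factor, and four such passages produce a short ternary cycle.

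We do not use \ref{km1} or \ref{km2}. The one deep result that we quote is a recent theorem of Hickingbotham, Illingworth, Micek and Walczak~\cite{himw}, stated as \ref{asdim} below.

\section{Some lemmas}

We write $d_G$ for distance in $G$. For $X\subseteq V(G)$, $N^r[X]$ is the set of vertices at distance at most $r$ from $X$, and $N[X]=N^1[X]$. We write $\chi(X)$ and $\nu(X)$ for $\chi(G[X])$ and $\nu(G[X])$, and call $X$ {\em connected} if it is nonempty and $G[X]$ is connected. The {\em $r$-components} of $X$ are the components of the graph on $X$ in which two vertices are adjacent when their distance in $G$ is at most $r$.

We need three known results. The first is due to Thomassen~\cite{thomassen}; any large enough wall will do for $W$.

\begin{thm}\label{wall}
There is a planar graph $W$, with all degrees two or three, such that every subdivision of $W$ has a cycle of length divisible by three.
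\end{thm}

We fix such a graph $W$. The second is a case of a theorem of Mader~\cite{mader}.

\begin{thm}\label{mader}
There is an integer $D\ge 1$ such that every graph $Q$ with more than $D|V(Q)|$ edges contains $W$ as a minor.
\end{thm}

A graph $J$ is an {\em induced minor} of $G$ if there are disjoint connected sets $X_v\;(v\in V(J))$ in $G$ such that, for distinct $u,v$, an edge of $G$ joins $X_u$ and $X_v$ exactly when $uv\in E(J)$. It is proved in~\cite{himw} that the graphs excluding a fixed string graph as an induced minor have bounded asymptotic dimension. We need this only for planar graphs, when it says:

\begin{thm}\label{asdim}
For every planar graph $J$ there are an integer $k$ and a non-decreasing function $g$ with the following property. If $J$ is not an induced minor of $G$, and $r\ge 1$, then $V(G)$ is the union of $k$ sets, all of whose $r$-components have $G$-diameter at most $g(r)$.
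\end{thm}

A {\em frame} for a graph $Q$ in $G$ consists of pairwise anticomplete connected sets $X_q\;(q\in V(Q))$ and pairwise anticomplete induced paths $P_e\;(e\in E(Q))$, such that:
\begin{itemize}
\item each path $P_e$ has at least three vertices and is disjoint from all the sets $X_q$;
\item if $e=qq'$, then one end of $P_e$ has a neighbour in $X_q$, and the other has a neighbour in $X_{q'}$; and
\item every edge between a path $P_e$ and a set $X_q$ is of the kind just described.
\end{itemize}

\begin{thm}\label{frame}
If $Q$ contains $W$ as a minor, then no ternary graph has a frame for $Q$.
\end{thm}
\Proof
Suppose that $G$ is ternary and has such a frame. We obtain a frame for a subgraph of $Q$ by discarding sets and paths, and we contract an edge $e=qq'$ by merging $X_q$, $V(P_e)$ and $X_{q'}$. So we may assume that $Q=W$.

We shrink each set $X_q$ as follows. Let $a,b$, and $c$ if $q$ has degree three, be the ends of the paths $P_e$ that have neighbours in $X_q$. They are pairwise nonadjacent. Let $P$ be an induced path between $a,b$ with interior in $X_q$. If $q$ has degree two, keep only $P$.

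If $q$ has degree three, let $P'$ be a shortest path of $G[X_q\cup\{c\}]$ from $c$ to a vertex $x$ with a neighbour in $P$. Then $P'$ is disjoint from $P$, and only $x$ has neighbours in $P$. If $x$ has just one, keep $P\cup P'$. Otherwise its first and last neighbours in $P$ are nonadjacent, since $G$ is triangle-free; keep $P\cup P'$, except for the vertices of $P$ strictly between these two. In each case, what we keep induces a subdivided claw together with the three paths $P_e$ at $q$.

Altogether we obtain an induced subgraph that is a subdivision of $W$. No two of its vertices of degree three are adjacent, because each $P_e$ has an internal vertex. Hence all its cycles are induced, and \ref{wall} gives a ternary cycle, a contradiction. This proves \ref{frame}.~\bbox

\begin{thm}\label{ternarycover}
There are integers $k,h$ and a non-decreasing function $g$ such that every ternary graph $G$ has the following properties.
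\begin{itemize}
\item For each $r\ge 1$, $V(G)$ is the union of $k$ sets, all of whose $r$-components have $G$-diameter at most $g(r)$.
\item There are $k^2$ subsets of $V(G)$, all of whose $5$-components have $G$-diameter at most $h$, such that every two vertices (possibly equal) belong to a common one of these subsets.
\end{itemize}
\end{thm}
\Proof
Let $J$ be obtained from $W$ by subdividing every edge three times, and let $k,g$ be as in \ref{asdim}. Suppose that $J$ is an induced minor of $G$. For each edge $qq'$ of $W$, take a shortest path, within the three sets that subdivide it, from a vertex with a neighbour in $X_q$ to a vertex with a neighbour in $X_{q'}$. This gives a frame for $W$, contrary to \ref{frame}. So the first statement follows from \ref{asdim}.

For the second we use the standard argument for unions~\cite{bell}. Let $r=g(5)+10$. Let $A_1\ll A_k$ satisfy the first statement for $5$, and let $B_1\ll B_k$ satisfy it for $r$. Every two vertices belong to some $A_i\cup B_j$. Take a sequence of vertices of $A_i\cup B_j$ with consecutive terms at distance at most five. Each run of consecutive terms outside $B_j$ has $G$-diameter at most $g(5)$. Consequently all the terms in $B_j$ lie in one $r$-component of $B_j$, and the ends of the sequence have distance at most $g(r)+2g(5)+10$. This proves \ref{ternarycover}.~\bbox

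We fix these $k,h,g$ from now on. Finally we need:

\begin{thm}\label{twoball}
If $G$ has no ternary cycle of length at most six, then $\chi(N^2[\{v\}])\le 3$ for every vertex $v$.
\end{thm}
\Proof
The neighbours of $v$ form a stable set, so it suffices to show that the vertices at distance two from $v$ induce a bipartite graph. Suppose not, and let $C$ be an induced odd cycle among them. For $x\in V(C)$, let $P(x)$ be the set of common neighbours of $x$ and $v$. It is nonempty, and adjacent vertices have disjoint sets.

If $x,y,x'$ are consecutive on $C$, then one of $P(x),P(x')$ includes the other. For otherwise, choosing $a\in P(x)\setminus P(x')$ and $a'\in P(x')\setminus P(x)$, we get an induced cycle with vertices $v,a,x,y,x',a'$.

Choose consecutive vertices $x_{-2}\ll x_2$ of $C$ with $|P(x_0)|$ minimum, and let $a\in P(x_0)$. Then $a$ is adjacent to $x_{-2}$ and $x_2$, and so $C$ has length at least seven. Also there exists $a'\in P(x_{-1})\cap P(x_1)$. But then $a,x_{-2},x_{-1},a',x_1,x_2$ are the vertices of an induced cycle of length six, a contradiction. This proves \ref{twoball}.~\bbox

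\section{A cycle with a simple neighbourhood}\label{sec:simple}

In this section we prove \ref{local}. Let us say $Z\subseteq V(G)$ is {\em clean} if $G[N^2[Z]]$ is ternary.

Suppose that all small sets are clean. We would like to apply \ref{ternarycover} to a small set $Y$, but with distances measured in $G$. Joining all close pairs in $Y$ by shortest paths might add quadratically many vertices, and we can afford only linearly many. The next result shows that linearly many suffice. It resembles the ``short paths closure'' of Drange et al.~\cite{drange} for classes of bounded expansion, although our graphs may be dense.

\begin{thm}\label{closure}
For every integer $R\ge 5$ there are integers $A\ge 1$ and $\Lambda\ge 5$ with the following property. Let $G$ be a graph, let $Y\subseteq V(G)$ be nonempty, and suppose that every set of at most $A|Y|$ vertices is clean. Then there exists $Z$ with $Y\subseteq Z\subseteq V(G)$ and $|Z|\le A|Y|$, such that every two vertices of $Y$ with distance at most $R$ in $G$ have distance at most $\Lambda$ in $G[N^2[Z]]$.
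\end{thm}
\Proof
A path of length at most five with both ends in $Y$ lies within $N^2[Y]$. So for $R=5$ we may take $A=1$, $\Lambda=5$ and $Z=Y$. Now let $R\ge 6$, and let $A',\Lambda'$ satisfy the theorem for $R-1$. With $D$ as in \ref{mader}, define
$$A_1=k^2(5+(D+1)R),\qquad A=A_1A',\qquad \Lambda=\max(2\Lambda',2h+R).$$

The graph $G[N^2[Y]]$ is ternary. Apply the second statement of \ref{ternarycover} to it, and intersect the sets with $Y$. We obtain $S_1\ll S_{k^2}\subseteq Y$, such that every two vertices of $Y$ belong to a common $S_i$. Let us call the $5$-components of $S_i$ the {\em $i$-clusters}; it makes no difference whether they are taken in $G$ or in $G[N^2[Y]]$. Two vertices of the same $i$-cluster have distance at most $h$ in $G[N^2[Y]]$. If $C,C'$ are distinct $i$-clusters, then they have distance at least six, and so $N^2[C]$ and $N^2[C']$ are anticomplete.

For each $i$ and each $i$-cluster $C$, choose a connected set $T_C$ with $C\subseteq T_C\subseteq N^2[C]$ and $|T_C|\le 5|C|$, by adding $|C|-1$ paths of length at most five to $C$. Let $Z_0$ be the union of all these sets. Thus $Y\subseteq Z_0$ and $|Z_0|\le 5k^2|Y|$.

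Now we choose paths $P_1,P_2,\ldots$, each with a {\em type} in $\{1\ll k^2\}$. Suppose that $P_1\ll P_n$ have been chosen, and let $Z_n=Z_0\cup V(P_1)\cup\cdots\cup V(P_n)$. A pair $y,y'\in Y$ with $d_G(y,y')=R$ is {\em settled} if one of the following holds:
\begin{itemize}
\item[(a)] some $z\in Z_n$ has distance less than $R$ in $G$ from both $y$ and $y'$;
\item[(b)] for some $i$, $y,y'$ belong to the same $i$-cluster;
\item[(c)] for some $i$, $y,y'$ belong to $i$-clusters $C,C'$, and one of $P_1\ll P_n$ has type $i$ and has one end in each of $C,C'$.
\end{itemize}
If some such pair $y,y'$ is not settled, let $P_{n+1}$ be a path of length $R$ between them, and let its type be some $i$ with $y,y'\in S_i$. This settles the pair, so the process terminates.

\claim{1}{If $P_{n+1}$ has vertices $p_0\ll p_R$ in order, then $d_G(p_j,z)\ge\min(j,R-j)$ for all $z\in Z_n$ and $0\le j\le R$.}

Otherwise $d_G(p_0,z)<j+(R-j)$ and $d_G(p_R,z)<(R-j)+j$, so the pair $p_0,p_R$ was already settled by (a). This proves (1).

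\claim{2}{At most $D|Y|$ paths of each type are chosen.}

Suppose not, and choose $n$ minimum such that $D|Y|+1$ of $P_1\ll P_n$ have the same type, say $i$. Then $|Z_n|\le A_1|Y|$, and so $G[Z_n]$ is ternary. Let $Q$ be the graph whose vertices are the $i$-clusters, with an edge for each of these paths of type $i$, joining the clusters that contain its ends. By (b) and (c), $Q$ has no loops or parallel edges. It has at most $|Y|$ vertices, and so it contains $W$ as a minor, by \ref{mader}.

We construct a frame for $Q$ in $G[Z_n]$. For each of the paths $P$ of type $i$, with vertices $p_0\ll p_R$ say, let $P^*$ be the subpath from $p_2$ to $p_{R-2}$. It is induced and has at least three vertices. For each $i$-cluster $C$, let $X_C$ be obtained from $T_C$ by adding, for each of these paths $P$ with an end in $C$, the neighbour of that end in $P$. Each $X_C$ is connected and included in $N^2[C]$, so these sets are pairwise anticomplete.

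By (1), each vertex of $P^*$ has distance at least two from every path chosen before $P$. Hence the paths $P^*$ are pairwise anticomplete. Again by (1), the ends of $P^*$ have distance at least two from $Z_0$, and its internal vertices have distance at least three from $Z_0$. Since every $X_C$ is included in $N[Z_0]$, it follows that $P^*$ is disjoint from these sets, and its internal vertices have no neighbours in them. Finally, let $p_0\in C$. Then $p_2$ is adjacent to $p_1\in X_C$; and since $p_2\in N^2[C]$, it has no neighbour in $X_{C'}$ for any other $i$-cluster $C'$. The same holds at the other end. So we have a frame for $Q$, contrary to \ref{frame}. This proves (2).

\bigskip
Let $Z_n$ be the set obtained when the process terminates. By (2), $|Z_n|\le A_1|Y|$. Apply the inductive hypothesis to $Z_n$. We obtain $Z\supseteq Z_n$ with $|Z|\le A|Y|$, such that every two vertices of $Z_n$ with distance less than $R$ in $G$ have distance at most $\Lambda'$ in $G[N^2[Z]]$. Every pair in $Y$ with distance exactly $R$ is settled, and its distance in $G[N^2[Z]]$ is at most $2\Lambda'$, $h$ or $2h+R$ in cases (a), (b), (c) respectively. This proves \ref{closure}.~\bbox

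Let $A,\Lambda$ satisfy \ref{closure} with $R=7$, and define $K=\max(3,2Ak)$ and $\rho=g(\Lambda)+6$.

\begin{thm}\label{simple}
Every graph $G$ that is not ternary has a ternary cycle $H$ such that $N[V(H)]$ is the union of at most $K$ sets that are $\rho$-local in $G$.
\end{thm}
\Proof
Choose $Y_0\subseteq V(G)$ not clean, with $m=|Y_0|$ minimum, and let $H$ be a ternary cycle of $G[N^2[Y_0]]$. Thus $N[V(H)]\subseteq N^3[Y_0]$. Since subsets of $\rho$-local sets are $\rho$-local, it suffices to cover $N^3[Y_0]$ by $K$ such sets. If $m\le 2A$, we use the sets $N^3[\{y\}]\;(y\in Y_0)$, which have $G$-diameter at most six. So we assume that $m>2A$, and partition $Y_0$ into $2A$ nonempty sets, each of cardinality at most $\lceil m/(2A)\rceil<m/A$.

Let $Y$ be one of these sets; we show that $N^3[Y]$ is the union of $k$ sets that are $\rho$-local. From the choice of $m$, every set of at most $A|Y|$ vertices is clean. Let $Z$ be as in \ref{closure}. Then $\Gamma=G[N^2[Z]]$ is ternary. By \ref{ternarycover}, $V(\Gamma)$ is the union of sets $U_1\ll U_k$, all of whose $\Lambda$-components in $\Gamma$ have $\Gamma$-diameter at most $g(\Lambda)$.

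For each $x\in N^3[Y]$ choose $\pi(x)\in Y$ with $d_G(x,\pi(x))\le 3$. If $x,x'$ are adjacent, then $\pi(x),\pi(x')$ have distance at most seven in $G$, and hence at most $\Lambda$ in $\Gamma$. So $\pi$ maps each component of $G[\pi^{-1}(U_i)]$ into one $\Lambda$-component of $U_i$. Since distances in $G$ are no larger than in $\Gamma$, each set $\pi^{-1}(U_i)$ is $\rho$-local. This proves \ref{simple}.~\bbox

Now we prove \ref{local}, which we restate:

\begin{thm}\label{localagain}
For every graph $G$, $V(G)$ is the union of at most $K(\nu(G)+1)$ sets that are $\rho$-local in $G$.
\end{thm}
\Proof
We use induction on $\nu(G)$. If $G$ is ternary, the claim follows from \ref{ternarycover} with $r=1$. Otherwise, let $H$ be as in \ref{simple}, and let $G'=G\setminus N[V(H)]$. Then $\nu(G')<\nu(G)$, and a set that is $\rho$-local in $G'$ is $\rho$-local in $G$. This proves \ref{localagain}.~\bbox

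\section{Subgraphs of small radius}\label{sec:balls}

In this section we prove \ref{trianglefree}. For $X\subseteq V(G)$, define
$$\mu(X)=\max_{X'\subseteq X}\frac{\chi(X')}{\nu(X')+1}.$$
Then $\mu$ is monotone, and $\mu(X)\le\chi(X)$. Since $\nu$ is monotone, we also have $\mu(X\cup Y)\le\mu(X)+\mu(Y)$.

A set $B\subseteq V(G)$ is an {\em $r$-ball} if $G[B]$ is connected and has radius at most $r$. A {\em levelling} is a sequence $\mathcal{L}=(L_0\ll L_j)$ of disjoint vertex sets, such that $|L_0|=1$, each vertex of $L_i$ has a neighbour in $L_{i-1}$ for $1\le i\le j$, and $L_i,L_{i'}$ are anticomplete when $|i-i'|\ge 2$. Its {\em head} is the vertex in $L_0$, its {\em base} is $L_j$, its {\em depth} is $j$, and $V(\mathcal{L})=L_0\cup\cdots\cup L_j$. A {\em vertical path} starts at the head and has one vertex in each of $L_0\ll L_i$, for some $i$; such paths are induced.

Even levels can share colours, and so can odd levels. So if $X\subseteq V(\mathcal{L})$, then $\chi(X)\le 2\max_i\chi(X\cap L_i)$. It follows that some level satisfies $\mu(L_i)\ge\mu(V(\mathcal{L}))/2$.

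First we convert \ref{local} into a statement about $\mu$, by the familiar method of growing a ball until its growth slows down~\cite{awerbuch}.

\begin{thm}\label{control}
Let $\nu(G)<t$, and let $r=\rho+\lceil\log t\rceil$. Then every nonempty $X\subseteq V(G)$ includes an $r$-ball $B$ with $\mu(B)\ge\mu(X)/K$.
\end{thm}
\Proof
Let $s$ be the maximum of $\mu(B)$ over all $r$-balls $B\subseteq X$. We prove by induction on $|X'|$ that $\chi(X')\le Ks(\nu(X')+1)$ for all $X'\subseteq X$. Let $J=G[X']$, and for $v\in X'$ let $B_i(v)$ be the set of vertices at distance at most $i$ from $v$ in $J$.

Suppose first that $\nu(B_\rho(v))=0$ for all $v\in X'$. Then $\chi(B_\rho(v))\le s$ for all $v$, and so every set that is $\rho$-local in $J$ is $\lfloor s\rfloor$-colourable. The claim follows from \ref{local} applied to $J$.

So we may assume that $\nu(B_\rho(v))\ge 1$ for some $v$; write $B_i$ for $B_i(v)$. Since $\nu(B_r)<t\le 2^{r-\rho}$, there exists $i$ with $\rho\le i<r$ and $\nu(B_{i+1})\le 2\nu(B_i)$. Now $B_{i+1}$ is an $r$-ball, so
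$$\chi(B_{i+1})\le s(2\nu(B_i)+1)\le Ks\,\nu(B_i).$$
The set $X'\setminus B_{i+1}$ is anticomplete to $B_i$, and so $\nu(X'\setminus B_{i+1})\le\nu(X')-\nu(B_i)$. By the inductive hypothesis,
$$\chi(X'\setminus B_{i+1})\le Ks(\nu(X')-\nu(B_i)+1).$$
Adding the two inequalities proves \ref{control}.~\bbox

Next we find two paths whose lengths differ by one, leading to a new levelling. The way we order the base, and the use of two kinds of ``active'' vertex, are taken from Scott and Seymour's treatment of controlled classes (see~\cite{consecutive} and section 3 of~\cite{residue}).

\begin{thm}\label{step}
Let $G$ be triangle-free with $\nu(G)<t$, let $r=\rho+\lceil\log t\rceil$, and let $s\ge 1$. Let $\mathcal{L}$ be a levelling of depth $j$, whose base $Y$ satisfies $\mu(Y)>6Ks$. Then there are a levelling $\mathcal{L}'$ with $V(\mathcal{L}')\subseteq Y$, with head $w$ say, and two induced paths $P,P'$ of $G[V(\mathcal{L})]$ from the head of $\mathcal{L}$ to $w$, such that:
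\begin{itemize}
\item $\mathcal{L}'$ has depth at most $2r+1$, and its base has $\mu>s$;
\item $P$ is a vertical path of $\mathcal{L}$, of length $j$, and $P'$ has length $j+1$; and
\item $V(P\cup P')\setminus\{w\}$ is anticomplete to $V(\mathcal{L}')\setminus\{w\}$.
\end{itemize}
\end{thm}
\Proof
Let $\mathcal{L}=(L_0\ll L_j)$; then $j\ge 1$ since $\mu(Y)>1$. Order $L_{j-1}$ linearly, and let the {\em parent} of $v\in Y$ be its first neighbour in $L_{j-1}$. For $u,v\in Y$, we say $u$ is {\em earlier} than $v$, and $v$ is {\em later} than $u$, if the parent of $u$ strictly precedes the parent of $v$. In that case $v$ is nonadjacent to the parent of $u$. Since $G$ is triangle-free, adjacent vertices have different parents.

\claim{1}{There are adjacent $u,v\in Y$ and an $r$-ball $X\subseteq Y$ with $\mu(X)>4s$, such that every vertex of $X$ is later than both $u$ and $v$, and $v$ has a neighbour in $X$.}

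Call an $r$-ball $X\subseteq Y$ {\em large} if $\mu(X)>4s$. Let $Y_1$ be the set of $v\in Y$ that belong to a large ball containing no vertex earlier than $v$. Let $Y_2$ be the set of $v\in Y$ that have a neighbour in a large ball all of whose vertices are later than $v$. Every large ball meets $Y_1$, so $\mu(Y\setminus Y_1)\le 4Ks$ by \ref{control}. If two vertices of $Y_1$ are adjacent, then the earlier one belongs to $Y_2$; so $Y_1\setminus Y_2$ is stable. Hence $\mu(Y_2)>6Ks-4Ks-1\ge 1$, and there are adjacent $u,v\in Y_2$. We may assume that $u$ is earlier than $v$, and we take the ball given by $v\in Y_2$. This proves (1).

\bigskip
For $x\in X$, let $\delta(x)$ be the distance from $x$ to $\{u,v\}$ in $G[X\cup\{u,v\}]$; thus $\delta(x)\le 2r+1$. For $w\in\{u,v\}$, let $X_w$ be the set of $x\in X$ at distance exactly $\delta(x)$ from $w$ in that graph. Since $X=X_u\cup X_v$, we may choose $w$ with $\mu(X_w)>2s$. Let $w'$ be the other member of $\{u,v\}$.

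Let $L_0'=\{w\}$, and $L_i'=\{x\in X_w:\delta(x)=i\}$ for $i\ge 1$. These sets form a levelling, because a shortest path from $x\in X_w$ to $w$ lies in $X_w\cup\{w\}$. So there exists $i\le 2r+1$ with $\mu(L_i')>s$. Let $\mathcal{L}'=(L_0'\ll L_i')$. The vertex $w'$ has no neighbour in $L_1'$, since $G$ is triangle-free, and none in the subsequent levels, from the definition of $\delta$.

Let $P$ be a vertical path of $\mathcal{L}$ to $w$ through the parent of $w$. Let $P'$ be obtained from a vertical path to $w'$ through the parent of $w'$, by adding the edge $w'w$. It is induced, since $w$ is nonadjacent to the parent of $w'$. Both parents are anticomplete to $X$ by (1), and so are the levels $L_0\ll L_{j-2}$. This proves \ref{step}.~\bbox

\begin{thm}\label{noshort}
Let $\nu(G)<t$, and let $r=\rho+\lceil\log t\rceil$. If $G$ has no ternary cycle of length at most $8r+5$, then $\chi(G)\le 1296K^4(8r+13)t$.
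\end{thm}
\Proof
The hypothesis implies that $G$ is triangle-free. Let $s_3=3(8r+13)$, and let $s_{i-1}=6Ks_i$ for $i=3,2,1$. If the theorem is false, then $\mu(V(G))>2Ks_0$. By \ref{control} there is an $r$-ball with $\mu>2s_0$, and so there is a levelling $\mathcal{L}_0=(L_0\ll L_j)$ with $j\le r$ and $\mu(L_j)>s_0$.

Apply \ref{step} three times. We obtain levellings $\mathcal{L}_1,\mathcal{L}_2,\mathcal{L}_3$, each within the base of the one before, where $\mathcal{L}_i$ has depth at most $2r+1$, has head $w_i$ say, and has base with $\mu>s_i$. From the first application we retain only the neighbour $b_0\in L_{j-1}$ of $w_1$ on the vertical path. It has no other neighbour in $V(\mathcal{L}_1)$. The second and third applications give, for $i=1,2$, two induced paths $P_i,P_i'$ of $G[V(\mathcal{L}_i)]$ from $w_i$ to $w_{i+1}$. Their lengths differ by one and are at most $2r+2$, and their vertices other than $w_{i+1}$ are anticomplete to $V(\mathcal{L}_{i+1})\setminus\{w_{i+1}\}$.

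Let $F$ consist of $b_0$ and the vertices of these four paths, so $|F|\le 8r+13$. By \ref{twoball}, $\chi(N^2[F])\le s_3$. Hence some vertex $y$ in the base of $\mathcal{L}_3$ has distance at least three from $F$. Since $y\in L_j$, it has a neighbour $b\in L_{j-1}$, and $b$ is anticomplete to $F$.

Follow a vertical path of $\mathcal{L}_3$ from $w_3$ to $y$ until the first vertex adjacent to $b$, and then step to $b$. This gives an induced path $Q$ from $w_3$ to $b$, of length at most $2r+2$. Since $b,b_0\in L_{j-1}$ are distinct and nonadjacent, there is an induced path $Q'$ between them, of length at most $2r-2$, with interior in $L_0\cup\cdots\cup L_{j-2}$. Its interior is anticomplete to $L_j$, which includes $V(\mathcal{L}_1)$.

Consequently the union of $Q'$, the edge $b_0w_1$, either of $P_1,P_1'$, either of $P_2,P_2'$, and $Q$ is an induced cycle, of length at most $8r+5$. These four cycles have three consecutive lengths, and so one of them is ternary, a contradiction. This proves \ref{noshort}.~\bbox

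Now we complete the proof of \ref{trianglefree}, and hence of \ref{main} and \ref{quasi}. We restate it:

\begin{thm}\label{trianglefreeagain}
There is an absolute constant $c_0\ge 1$ such that every triangle-free graph $G$ with $\nu(G)<t$ satisfies $\chi(G)\le c_0t\log(2t)$.
\end{thm}
\Proof
Let $r=\rho+\lceil\log t\rceil$. Choose a maximal family of pairwise anticomplete ternary cycles of length at most $8r+5$, and let $Z$ be the union of their vertex sets. Then $|Z|\le(8r+5)t$. Every vertex of $N[Z]$ has a neighbour in $Z$, and neighbour sets are stable, so $\chi(N[Z])\le(8r+5)t$. The graph $G\setminus N[Z]$ has no ternary cycle of length at most $8r+5$. By \ref{noshort},
$$\chi(G)\le(8r+5)t+1296K^4(8r+13)t.$$
Since $K$ and $\rho$ are absolute constants, this proves \ref{trianglefreeagain}.~\bbox

\section{Connections}\label{sec:connections}

The exponent in \ref{main} is tied to Ramsey numbers. Let $R(p,q)$ be the least $n$ such that every $n$-vertex graph has a clique of size $p$ or a stable set of size $q$. The Erd\H{o}s--Szekeres bound gives $R(\kappa+1,a+1)\le(a+1)^{\kappa}$.

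\begin{thm}\label{sharp}
For all $\kappa\ge 2$ and $a\ge 1$, there is a graph $G$ with clique number at most $\kappa$ and
$$\chi(G)\ge\frac{R(\kappa+1,a+1)-1}{a},$$
such that $\nu(G)\le a$, and $b(H)\le(a+1)^{\kappa a}$ for every induced subgraph $H$.
\end{thm}
\Proof
Let $G$ have $n=R(\kappa+1,a+1)-1$ vertices, clique number at most $\kappa$, and no stable set of size $a+1$. Then $\chi(G)\ge n/a$ and $\nu(G)\le a$. Also $b(H)$ is at most the number of stable sets of $H$, which is at most $(n+1)^a$. This proves \ref{sharp}.~\bbox

Fix $\kappa$, and suppose that $R(\kappa+1,a)\ge a^{\kappa}/(\log a)^{O(1)}$. Then \ref{sharp} gives graphs of arbitrarily large chromatic number $\chi$ in which every induced subgraph $H$ satisfies
$$b(H)\le \exp\left(\chi^{1/(\kappa-1)}(\log\chi)^{O(1)}\right).$$
In that case \ref{main} is best possible up to the power of $\log\chi$. The supposition is a theorem of Erd\H{o}s~\cite{erdos} for $\kappa=2$, and of Mattheus and Verstraete~\cite{mv} for $\kappa=3$. (We understand that Brada\v{c}~\cite{bradac} has announced it for all $\kappa$; nothing here relies on that.) The case $\kappa=2$ also shows that \ref{trianglefree} is best possible up to a power of $\log t$. For every $\kappa$, \ref{sharp} shows that a larger exponent in \ref{main} would imply $R(\kappa+1,a)=O(a^{\kappa-\varepsilon})$ for some $\varepsilon>0$.

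Several questions are left open. Our constants depend on those in \ref{asdim}, so we make no progress on whether ternary graphs are $3$-colourable. We do not know whether the logarithm in \ref{trianglefree} is needed. Nor do we know whether the bound in \ref{quasi} can be made polynomial in $k$; complete graphs show that it must be at least linear.

Finally, the cycles given by \ref{simple} may be very long, so \ref{main} says nothing about the number of vertices of $H$. It would be interesting to know whether a hereditary class with bounded clique number, in which $b(H)$ is at most polynomial in $|V(H)|$, must have bounded chromatic number.

\end{document}
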